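# A short proof of the complexity theorem for two unit-rate multicast sessions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Cai, Feng and Yuen proved that an acyclic network with two unit-rate multicast sessions can be tested for solvability, and solved, in linear time. They also proved that a solution that is optimal in their sense can be found in polynomial time, and they gave tight bounds on the number of encoding links and on the field size. We give a short, self-contained proof of all these statements. The algorithm is one greedy sweep, run twice. Both bounds follow from a single edge count, and one family of networks shows that both are tight.

## 1. Introduction

### The model

A *network* has links $1,\dots,m$. Links $1$ and $2$ are the *sources*, and they carry the messages $X_1$ and $X_2$. Every link $e>2$ has a nonempty set $\mathrm{In}(e)\subseteq\{1,\dots,e-1\}$ of *inputs*. Among these links, $N\ge1$ are *sinks*, and each sink demands one of the two messages. An *$i$-terminal* is source $i$ or a sink demanding $X_i$.

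In a *graph network*, the links are the edges of an acyclic digraph in topological order, and $\mathrm{In}(e)$ is the set of edges entering the tail of $e$. As in [1], there is one imaginary edge for each source and for each demand. The theorem concerns graph networks, but the proof is easier if arbitrary input sets are allowed.

A *solution* over a finite alphabet $A$, with $|A|\ge2$, is a family of functions $f_e:A^2\to A$ of $(X_1,X_2)$ such that:

- $f_t=X_i$ for every $i$-terminal $t$;
- for $e>2$, $f_e$ is a function of $(f_p)_{p\in\mathrm{In}(e)}$.

The solution is *linear* if $A$ is a field and all these functions are linear. A link $e>2$ *forwards* if $f_e=f_p$ for some input $p$. Otherwise it is an *encoding link*. Sinks can be encoding links. Put
$$q_N=\max\Bigl\{2,\bigl\lfloor\sqrt{2N-7/4}+1/2\bigr\rfloor\Bigr\}.$$
The second entry is the largest integer $q$ with $\binom q2\le N-1$.

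**Theorem** (Song, Cai, Feng and Yuen [1]). *For graph networks with $m$ links and $N$ sinks:*

1. *Solvability can be decided in time $O(m)$.*
2. *A linear solution of a solvable network can be constructed in time $O(m)$.*
3. *An optimal solution of a solvable network can be constructed in polynomial time.*
4. *The solution in part 3 has at most $\max\{3,2N-2\}$ encoding links.*
5. *It can be taken to be linear over any field with at least $q_N$ elements.*
6. *For every $N\ge2$, some solvable network needs $\max\{3,2N-2\}$ encoding links, and some solvable network has no linear solution over any field with fewer than $q_N$ elements.*

A field operation counts as one step. "Optimal" has the meaning defined in [1, §V]: obtained from a minimal feasible region graph. We recall this definition in Section 3. Section 6 explains why parts 3 and 5 must be read as stated here.

### Previous work

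Fragouli and Soljanin [2] treated a single multicast session of rate two. They introduced the decomposition into subtrees and obtained the same field-size bound by graph colouring. Wang and Shroff [3] characterised the solvability of two unit-rate sessions and showed that it is decidable in polynomial time. Shenvi and Dey [4] gave a simpler criterion for two unicast sessions. Langberg and Effros [5] used a two-stage colouring for the related key-cast problem.

To my knowledge, the proof in [1] is the only previous proof of the whole theorem. It first develops region decompositions, contractions, codes on region graphs and labellings. For part 4, it shows by a case analysis along chains of descendants that every coding region has two sink children, and then does a double count in two cases. For part 5, it uses a second graph, a minimum-degree lemma, a lemma on $k$-chromatic graphs and another double count.

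### What is new

The contribution is the proof.

- Parts 4 and 5 both follow from one inequality, (5) below, obtained by counting the edges of a multigraph at their larger ends. This replaces the analysis of sink children, both double counts and both degree lemmas.
- The only operation on networks is to restrict a link to one of its inputs. Regions appear only where we check the definition of "optimal".
- One direct argument gives both lower bounds. For encoding links it covers all solutions over all alphabets.

The same inequality also gives a tight trade-off between the two bounds (Section 6), which is not in [1].

Several ingredients are borrowed. Lemma 1 is the colouring idea of [2]. The two sweeps condense the decomposition and labelling algorithms of [1], and are close to the two-stage constructions of [3, 5]. Our multigraph is a version of the associated graph of [1, 2], and Lemma 3 corresponds to the common-child properties proved there. The examples are modelled on those of [1]. No result of these papers is assumed.

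## 2. Two sweeps: parts 1 and 2

A colouring of the links is *valid* if every $i$-terminal has colour $i$, and every link $e>2$ whose inputs all share a colour has that colour.

**Lemma 1.** *A valid colouring with $k$ colours gives a linear solution over every field $F$ with $|F|\ge k-1$. In this solution, two links carry the same function exactly when they have the same colour.*

*Proof.* Any two of the $|F|+1$ forms $X_2$ and $X_1+\lambda X_2$ ($\lambda\in F$) span all linear forms. Assign distinct forms from this list to the colours, giving $X_i$ to colour $i$. Each link $e>2$ either has the common colour of its inputs, or has two inputs of different colours, from which it can compute any form. ∎

A *sweep* colours the links in the order $1,\dots,m$. If $e$ has inputs and they all share a colour, then $e$ gets that colour. Otherwise $e$ gets a *default* colour, fixed in advance.

**Algorithm.**

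1. Sweep with default $e$ at each link $e$. Call the resulting colouring $r$.
2. For each $i$-terminal $t$, *mark* the link $r(t)$ with $i$.
3. Sweep again. The default at $e$ is now its mark (either one, if it has two), or $e$ if it is unmarked. Call the resulting colouring $c$.
4. Accept if $c(t)=i$ for every $i$-terminal $t$, for $i=1,2$.

Note that $r(e)\le e$ and $c(e)\le e$ for all $e$, and that source $i$ is marked $i$.

**Lemma 2.** *A network is solvable if and only if the algorithm accepts, and then $c$ is valid.*

*Proof.* If the algorithm accepts, then $c$ is valid by construction, and Lemma 1 gives a solution.

Conversely, let $f$ be a solution. If $r(e)\ne e$, then every input $p$ of $e$ has $r(p)=r(e)$. So, by induction on $e$,
$$f_e\text{ is a function of }f_{r(e)},\qquad c(e)=c(r(e)).\tag{1}$$
In particular, if $u$ is marked $i$, then $X_i=\mu(f_u)$ for some $\mu:A\to A$. This map is onto, hence bijective. Thus $f_u=\mu^{-1}(X_i)$.

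Next we show by induction that
$$f_e\text{ is a function of }f_{c(e)},\qquad c(e)\in\{1,2,r(e)\}.\tag{2}$$
Suppose that $e$ inherits a colour $j$ from its inputs in the second sweep. Then $f_e$ is a function of $f_j$. If $j>2$, every input $p$ has $r(p)=j$, so $r(e)=j$.

Suppose instead that $e$ takes its default. Then $r(e)=e$, since otherwise its inputs would share a colour by (1). If $e$ is unmarked, then $c(e)=e$ and (2) is trivial. If $c(e)$ is a mark $i$, then $f_e$ is a function of $X_i=f_i$, as shown above. This proves (2).

Now let $t$ be an $i$-terminal and let $u=r(t)$. By (1) and (2), $c(u)=c(t)\in\{1,2,u\}$. If $u>2$, no link has default $u$, because $u$ is marked. So in every case $c(u)\in\{1,2\}$. By (2), $f_u=\mu^{-1}(X_i)$ is a function of $X_{c(u)}$. Hence $c(t)=c(u)=i$. ∎

In a graph network, all links leaving a node have the same inputs. We scan these inputs once per node, and record either their common colour or two of them with different colours. Each sweep therefore takes time $O(m)$.

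There are at most $m$ colours. Over any field with at least $m$ elements, Lemma 1 gives the coefficients at each link by solving at most one $2\times2$ system. This proves parts 1 and 2.

## 3. Pinning: part 3

To *pin* a link $e$ that has at least two inputs is to replace $\mathrm{In}(e)$ by $\{p\}$ for some $p\in\mathrm{In}(e)$. A solution of the pinned network is also a solution of the original one.

Start with a solvable network. Try each possible pin once, and keep it if the algorithm still accepts. This takes polynomial time. A pin that fails would also fail after further pins. So we end with a *reduced* network: it is solvable, and every further pin makes it unsolvable.

Let $S$ be the set of links that still have at least two inputs. Then:

> $(*)$ In a valid colouring of the reduced network, no link of $S$ has the colour of one of its inputs.

Otherwise the colouring would remain valid after pinning the link to that input. It follows that each link of $S$ has two inputs of different colours. It also follows that, in the solution given by any valid colouring of the reduced network, the set of encoding links is exactly $S$.

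We check that every such solution is optimal. The definition in [1] is as follows.

- A *region* is a set of links with a *leader*, such that every other member has an input in the set.
- A *region graph* is a partition of the links into regions, together with some arcs $P\to R$ such that $P$ contains an input of the leader of $R$.
- It is *feasible* if some solution is constant on each region and computes each non-source leader from the regions with arcs into its own.
- A feasible region graph is *minimal*, and such a solution is *optimal*, if two operations always destroy feasibility. One is deleting an arc. The other is merging a region into one that contains an input of its leader, even if all possible arcs are then included.

Following unique inputs backwards in the reduced network partitions the links into regions, led by the sources and the links of $S$. For each $e\in S$, draw arcs to its region from the regions of two differently coloured inputs. Our solution shows that this region graph is feasible.

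Suppose it stayed feasible after deleting an arc into the region of $e$, or after merging that region into another as above. Then the reduced network would have a solution in which $f_e$ is a function of a single input. So $e$ could be pinned, a contradiction. This proves part 3.

## 4. One count: parts 4 and 5

Run the algorithm on the reduced network, obtaining a valid colouring $c$. If $S$ is empty, only the colours $1$ and $2$ occur and we are done. Assume $S\ne\emptyset$.

By $(*)$, every link of $S$ takes its default colour. Call the unmarked links of $S$ *mixers*, and let $n$ be their number. A mixer $v$ has $c(v)=v$, and every other link of $S$ has colour $1$ or $2$. So the colours in use are $1$, $2$ and the mixers. Each sink marks one link, so
$$|S|\le n+N.\tag{3}$$

Define a loopless multigraph $H$ whose vertices are these $n+2$ colours. For each $e\in S$, choose two inputs of different colours and join their colours by an edge, called the *edge of $e$*. Thus $H$ has $|S|$ edges. The edge of the first link of $S$ is $\{1,2\}$.

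Any proper vertex colouring $h$ of $H$ can therefore be renamed so that $h(1)=1$ and $h(2)=2$. Then $h\circ c$ is a valid colouring of the reduced network, because each link of $S$ still has two inputs of different colours, and every other link $e>2$ has the colour of its only input.

**Lemma 3.** *For every $e\in S$, the vertex $c(e)$ forms a triangle with the two ends of the edge of $e$.*

*Proof.* Let $a$ be an end of that edge. By $(*)$, $a\ne c(e)$. If $a$ and $c(e)$ were not adjacent, we could give them one colour and give every other vertex a colour of its own. This proper colouring $h$ would make $h\circ c$ violate $(*)$. ∎

Let $d(v)$ be the number of edges of $H$ joining $v$ to smaller vertices. Both ends of the edge of a mixer $v$ are smaller than $v$. So, by Lemma 3,
$$d(2)\ge1,\qquad d(v)\ge2\ \text{ for every mixer }v.\tag{4}$$
Counting each edge at its larger end and using (3), we get
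$$\boxed{\ \sum_{v\ne1}\bigl(d(v)-1\bigr)=|S|-(n+1)\le N-1.\ }\tag{5}$$
By (4), every term of this sum is nonnegative.

**Field size.** Colour the vertices of $H$ in increasing order, giving each the least positive integer not used on a smaller neighbour. Suppose this colouring $h$ uses $k$ colours. For each $j=2,\dots,k$, some vertex $v$ receives colour $j$, and it has $d(v)\ge j-1$. So (5) gives
$$\binom{k-1}{2}=\sum_{j=2}^k(j-2)\le N-1.$$
Hence $k-1\le q_N$. Applying Lemma 1 to $h\circ c$ proves part 5.

**Encoding links.** If $n\le1$, then (3) gives $|S|\le N+1\le\max\{3,2N-2\}$.

Let $n\ge2$. By (4), the sum in (5) is at least $n$. We gain one more unit from the largest mixer $z$.

Take any edge $\{z,b\}$ of $H$, say the edge of $g$. The link $g$ has an input of colour $z$, so $g>z$, and $g$ is not a mixer. By Lemma 3, $c(g)$ is then a neighbour of $z$ in $\{1,2\}\setminus\{b\}$. Applying this again to an edge $\{z,c(g)\}$ shows that $z$ is adjacent to both $1$ and $2$.

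If the edge of $z$ is $\{1,2\}$, then $d(2)\ge2$, because $z$ is not the first link of $S$. Otherwise that edge has an end outside $\{1,2\}$, and Lemma 3 gives $d(z)\ge3$.

In both cases (5) gives $n+1\le N-1$. By (3), $|S|\le 2N-2$. This proves part 4.

## 5. Tightness: part 6

Let $n\ge1$. Let $\Gamma$ be a loopless multigraph on $\{0,\dots,n\}$ in which $j-1$ is adjacent to $j$ for $1\le j\le n$, and $0$ is adjacent to $n$. Write $a_0$ for source $1$. Build a network whose non-source links are:

- links $a_1,\dots,a_n$, with $\mathrm{In}(a_j)=\{a_{j-1},2\}$;
- one sink demanding $X_1$, with inputs $a_n$ and $2$;
- for each edge $jk$ of $\Gamma$, one sink demanding $X_2$, with inputs $a_j$ and $a_k$.

It has $N=|E(\Gamma)|+1$ sinks. It is solvable, because giving each of $a_1,\dots,a_n$ a colour of its own yields a valid colouring.

To realise it as a graph network, draw the links as disjoint edges, and add an edge from the head of $p$ to the tail of $e$ whenever $p\in\mathrm{In}(e)$. Solutions extend to the new edges by forwarding, and solutions of the graph network restrict to solutions of the original.

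Take any solution and write $Y_j=f_{a_j}$, so that $Y_0=X_1$. Call two functions $A^2\to A$ *complementary* if together they determine $(X_1,X_2)$. In that case neither is a function of the other, since $|A|<|A|^2$.

From $Y_j$ and $X_2$ one can compute $Y_{j+1},\dots,Y_n$ and then $X_1$. So $Y_j$ and $X_2$ are complementary for every $j$. For an edge $jk$ of $\Gamma$, the pair $Y_j,Y_k$ determines $X_2$, so this pair is complementary too.

Hence each of the $n+N$ listed links carries a function complementary to that of each of its two inputs. (For the sink demanding $X_1=Y_0$, use the edge $0n$.) None of them is a function of a single input, so all $n+N$ are encoding links, in the graph network as well.

**Encoding links.** For $N=2$, let $\Gamma$ be a single edge, so that $n+N=3$. For $N\ge3$, let $\Gamma$ be a cycle of length $N-1$, which is a double edge when $N=3$. Then $n=N-2$ and $n+N=2N-2$.

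**Field size.** Let $\Gamma$ be the complete graph on $q_N$ vertices, with edges repeated to bring their number to $N-1$. In a linear solution over $F$, the $q_N+1$ forms $X_2,Y_0,\dots,Y_n$ are pairwise linearly independent. The space $F^2$ has only $|F|+1$ lines through the origin, so $|F|\ge q_N$.

This completes the proof of the theorem. ∎

## 6. Remarks

These remarks are not needed for the proof.

**A trade-off.** *A solvable network with no linear solution over $\mathbb F_q$ has a solution with at most $2N-1-\binom q2$ encoding links.*

Indeed, the greedy colouring of $H$ must then use at least $q+2$ colours. Choose mixers with the colours $3,\dots,q+2$. They contribute at least $1+\dots+q$ to the sum in (5), and each of the other $n-q$ mixers contributes at least $1$. So $n+\binom q2\le N-1$, and (3) gives the claim. The network built from $\Gamma=K_{q+1}$ attains equality.

**The meaning of part 3.** The introduction of [1] describes an optimal solution informally as one with the minimum number of encoding links. What is defined and proved in [1, §V] is the minimality recalled in Section 3. Finding the true minimum is NP-hard, as it is for multicast [6].

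To see this, take a family of sets, each of size at least two. Create a link with inputs $\{1,2\}$ for each element. For each set, create two sinks, one for each message, whose inputs are the elements of that set. Realise this as a graph network as in Section 5. The network is solvable, as one sees by giving the elements distinct colours. It has a solution with no encoding link exactly when the elements can be 2-coloured with no set monochromatic. Deciding this is NP-complete [7, problem SP4].

**The meaning of part 5.** The number $q_N$ need not be a prime power, so the bound must be read as "every field of at least this size suffices". For example, $q_{16}=6$, and the corresponding network in Section 5 has no linear solution over any field smaller than $\mathbb F_7$.
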